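\documentclass{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Class number divisibility for tuples of real quadratic fields]{Infinite families of tuples of real quadratic fields \\ whose class numbers have a prescribed divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(J\) be a finite set of integers, some rational translate of which consists of nonzero squares. For every \(N\) we construct infinitely many tuples of real quadratic fields \(\QQ(\sqrt{D+j})\), \(j \in J\), with \(D \in \ZZ\), all of whose class numbers are divisible by \(N\). This extends a theorem of Iizuka from pairs to tuples of any length, and for pairs it gives ideal classes of order \(N\) also when \(N\) is even. A second construction gives infinitely many triples of consecutive real quadratic fields with class numbers divisible by \(5\), and infinitely many quadruples of consecutive real quadratic fields with class numbers divisible by \(3\). These are new cases of Iizuka's conjecture.
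\end{abstract}

\maketitle

\section{Introduction}

Every positive integer divides the class number of infinitely many quadratic fields. For imaginary fields this goes back to Nagell \cite{Nagell}. For real fields, where the fundamental unit is an additional obstacle, it is due to Yamamoto \cite{Yamamoto} and Weinberger \cite{Weinberger}. Much less is known when several related fields are required to have this property at once. Komatsu \cite{Komatsu} treated divisibility by \(3\) for the pairs \(\QQ(\sqrt{D})\), \(\QQ(\sqrt{mD})\). Iizuka \cite{Iizuka2018} did the same for the imaginary pairs \(\QQ(\sqrt{D})\), \(\QQ(\sqrt{D+1})\), and he made the following conjecture.

\begin{conjecture}[Iizuka]\label{conj}
Let \(l\) be a prime and \(m \ge 1\). There are infinitely many tuples \(\QQ(\sqrt{D}), \dots, \QQ(\sqrt{D+m})\), \(D \in \ZZ\), of real (resp.~imaginary) quadratic fields all of whose class numbers are divisible by \(l\).
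\end{conjecture}

Genus theory settles the case \(l = 2\). For imaginary fields and an odd divisor, Xie and Chao \cite{XieChao2020} treated all pairs \(\QQ(\sqrt{D})\), \(\QQ(\sqrt{D+m})\). Longer imaginary tuples, in which the shifts are certain squares, were found by Chattopadhyay and Muthukrishnan \cite{CM}, Hoque \cite{Hoque}, and Chutia and Hoque \cite{ChutiaHoque}.

For real fields, Xie and Chao \cite{XieChao2022} obtained pairs with class numbers divisible by \(3\). The strongest result so far is a recent theorem of Iizuka \cite{Iizuka2026}. Given \(m \ge 1\) and \(N = 2^{e}n\) with \(n\) odd, it provides infinitely many real pairs \(\QQ(\sqrt{D})\), \(\QQ(\sqrt{D+m})\), \(D \in \ZZ\), whose class numbers are divisible by \(N\) and whose class groups have elements of order \(n\). Banerjee, Chutia and Hoque \cite{BCH} gave quadruples of real fields with class numbers divisible by \(3\), but three of their radicands are cubic polynomials in \(D\). We know of no earlier result on divisibility by an odd prime for three real fields \(\QQ(\sqrt{D+j})\) with fixed shifts \(j\) and \(D \in \ZZ\).

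In what follows, ``infinitely many tuples'' is meant in a strong sense: no field occurs twice, either in one tuple or in two different tuples. Our main result is the following.

\begin{theorem}\label{thm:main}
Let \(N = 2^{e}n\) be a positive integer, with \(n\) odd. Let \(J\) be a finite set of integers, and suppose that there is an \(a \in \QQ\) such that \(a + j\) is a nonzero rational square for every \(j \in J\). Then there are infinitely many tuples of real quadratic fields
\[
\bigl(\QQ(\sqrt{D+j})\bigr)_{j \in J}, \qquad D \in \ZZ, \quad D > 0,
\]
in which every class number is divisible by \(N\) and every class group has an element of order \(n\). If \(16\) does not divide the denominator of \(a\), one may require every class group to have an element of order \(N\).
\end{theorem}

\begin{corollary}\label{cor:examples}
For every \(N\), the conclusion of Theorem~\ref{thm:main} holds for the following sets \(J\), with elements of order \(N\) in cases \textup{(i)} and \textup{(ii)}.
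\begin{enumerate}[label=\textup{(\roman*)}]
\item Every pair \(\{0, m\}\), \(m \ge 1\), and suitable sets of arbitrarily large size containing this pair.
\item The set \(\{1, 4, 9, \dots, k^{2}\}\), for every \(k\).
\item Every triple \(\{j_{1}, j_{2}, j_{3}\}\) for which the elliptic curve \(Y^{2} = \prod_{i}(X + j_{i})\) has positive rank over \(\QQ\). This includes \(\{0, m, 2m\}\) for every congruent number \(m\), such as \(m = 5, 6, 7\).
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Take an odd integer \(r > m\), and put \(b = (r - m/r)/2\) and \(a = b^{2}\). Then \(a + m = ((r + m/r)/2)^{2}\), and the denominator \(B\) of \(b\) divides \(2r\). We may add to \(J\) any of the integers \((b + iB)^{2} - a\) with \(i \ge 1\).
(ii) Take \(a = 0\).
(iii) Take for \(a\) the \(X\)-coordinate of twice a point of infinite order.
\end{proof}

Case (i) contains the theorem of \cite{Iizuka2026}, and it is stronger even for pairs when \(4 \mid N\). Since \(1\) is not a congruent number, Theorem~\ref{thm:main} says nothing about three consecutive radicands. For the primes \(3\) and \(5\) we reach these by a different construction.

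\begin{theorem}\label{thm:powers}
Let \(l \in \{3, 5\}\) and \(e \ge 0\). Let \(J\) be a finite set of integers contained in \(\{c + \lambda r^{l} : r \in \QQ\}\) for some \(c \in \QQ\) and \(\lambda \in \QQ^{\times}\). Then there are infinitely many tuples of real quadratic fields \((\QQ(\sqrt{D+j}))_{j \in J}\), \(D \in \ZZ\), in which every class number is divisible by \(2^{e}l\).
\end{theorem}

\begin{corollary}\label{cor:triples}
The conclusion of Theorem~\ref{thm:powers} holds for every set \(J\) of three integers if \(l = 3\), and for every \(J = \{0, m, 2m\}\), \(m \ge 1\), if \(l = 5\).
\end{corollary}

\begin{proof}
After subtracting their mean, three distinct integers become the roots \(x_{i}\) of a polynomial \(X^{3} + AX + B\) with \(A = -\frac12\sum x_{i}^{2} \ne 0\). Hence \(x_{i} = -B/A - x_{i}^{3}/A\). For the second assertion take \(c = \lambda = m\) and \(r = -1, 0, 1\).
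\end{proof}

For \(l = 3\), a special value of a free parameter gives a fourth field.

\begin{theorem}\label{thm:four}
For every \(e \ge 0\) there are infinitely many quadruples of real quadratic fields
\[
\bigl(\QQ(\sqrt{D}), \QQ(\sqrt{D+1}), \QQ(\sqrt{D+2}), \QQ(\sqrt{D+3})\bigr), \qquad D \in \ZZ,
\]
in which every class number is divisible by \(3 \cdot 2^{e}\).
\end{theorem}

Thus \emph{the real case of Conjecture~\ref{conj} holds for \(l = 3\), \(m \le 3\) and for \(l = 5\), \(m \le 2\)}. We do not prove the whole conjecture. In particular, we do not obtain three consecutive real fields for any \(l \ge 7\).

The proof of Theorem~\ref{thm:main} uses polynomials of the same shape as in \cite{Iizuka2026}, together with Yamamoto's idea \cite{Yamamoto} of producing two independent elements that generate powers of ideals. The new ingredient is an auxiliary prime \(q\) in the denominator, modulo which \(2\) is a high power. It makes \(D\) an integer for an arbitrary \(a\), without spoiling the factorization of the two elements in any of the fields. Our use of genus theory follows \cite{Iizuka2026}.

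For Theorems~\ref{thm:powers} and~\ref{thm:four} we specialize an unramified cover of a hyperelliptic curve. This method is due to Mestre \cite{Mestre}; see also \cite{GL, BG}, where it is combined with Hilbert's irreducibility theorem. Our curves are defined by Chebyshev polynomials and are close relatives of those in \cite{TTV, Darmon}. The cover is built from the cyclic quantum dilogarithm, which Calegari, Garoufalidis and Zagier \cite{CGZ} used to attach Kummer classes to elements of the Bloch group. Such classes are twisted by the square of the cyclotomic character; Kimura \cite{Kimura} recently used a class with this twist to study tame kernels. For \(l \le 5\) the twist is at most quadratic, and we absorb it into the equation of the curve.

\section{Notation}\label{sec:notation}

We write \(v_{p}\) and \(v_{\mathfrak{p}}\) for the valuations at a prime \(p\) and at a prime ideal \(\mathfrak{p}\), and \(\zeta_{R}\) for a primitive \(R\)-th root of unity. For a quadratic field \(K\), the class group is \(\Cl(K)\) and the trace to \(\QQ\) is \(\Tr\). The group of nonzero \(M\)-th powers in a field \(K\) is \(K^{\times M}\). A statement holds for \emph{almost all} \(x\) in a residue class \(\mathcal{T} \subseteq \ZZ\) if the positive \(x \in \mathcal{T}\) for which it fails have density zero. We use the letter \(x\) both for an indeterminate and for its integer values.

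\section{Preliminaries}\label{sec:preliminaries}

\subsection{Specialization}

We use Hilbert's irreducibility theorem in the following form \cite[Chapter~9]{Serre}.

\begin{theorem}[Hilbert]\label{thm:hilbert}
Let \(L/\QQ(x)\) be a finite extension. For almost all integers \(x_{0}\), the place \(x = x_{0}\) has a single extension to \(L\), of residue degree \([L:\QQ(x)]\).
\end{theorem}

In particular, a Galois extension keeps its Galois group under almost all specializations. Also, let \(F = \QQ(x, \sqrt{f})\) be quadratic over \(\QQ(x)\), and let \(\beta \in F^{\times} \setminus F^{\times M}\). Then, for almost all \(x_{0}\), the value of \(\beta\) is not an \(M\)-th power in \(\QQ(\sqrt{f(x_{0})})\). This follows by applying the theorem to the extensions of \(F\) defined by the irreducible factors of \(X^{M} - \beta\).

\subsection{The \(2\)-part and the infinitude of tuples}

\begin{lemma}\label{lem:genus}
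Let \(J \subset \ZZ\) be finite and \(e \ge 0\). Let \(D(x) \in \QQ[x]\) have positive leading coefficient and take integer values on a residue class \(\mathcal{T}\). Assume that no \(D(x) + j\), \(j \in J\), is a square in \(\CC[x]\). If \(\mathcal{T}_{0} \subseteq \mathcal{T}\) contains almost all \(x \in \mathcal{T}\), then there are infinitely many tuples of real quadratic fields \((\QQ(\sqrt{D(x)+j}))_{j \in J}\), \(x \in \mathcal{T}_{0}\), in which every class number is divisible by \(2^{e}\).
\end{lemma}

\begin{proof}
Let \(S\) be a finite set of primes and let \(j \in J\). Write \(D + j = g^{k}g_{1}\), where \(g \in \ZZ[x]\) is irreducible of positive degree, \(k\) is odd and \(g \nmid g_{1}\). The polynomial \(g\) has a root modulo infinitely many primes \(p\). For all but finitely many of them, this root is simple and is not a root of \(g_{1}\). There is then a class modulo \(p^{2}\) on which \(v_{p}(D(x) + j) = k\).

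For each \(j\) choose \(e + 2\) such odd primes. Take all of them distinct, outside \(S\), and prime to the modulus of \(\mathcal{T}\) and to the nonzero differences of elements of \(J\). The congruences define a subclass of \(\mathcal{T}\), which contains arbitrarily large \(x \in \mathcal{T}_{0}\). For such an \(x\), the primes chosen for \(j\) ramify in the real field \(\QQ(\sqrt{D(x)+j})\) and in no other field of the tuple. By genus theory the narrow class number of this field is divisible by \(2^{e+1}\), so its class number is divisible by \(2^{e}\). Now repeat the argument, with \(S\) containing all primes that ramify in the fields already obtained.
\end{proof}

\subsection{A criterion for elements of large order}

\begin{lemma}\label{lem:trace}
Let \(\alpha\) be an element of norm \(1\) in a quadratic field \(K\). Suppose that every prime that splits in \(K\) occurs in the denominator of \(\Tr\alpha\) with exponent divisible by \(M\). Then \((\alpha)\) is the \(M\)-th power of a fractional ideal.
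\end{lemma}

\begin{proof}
If \(v_{\mathfrak{p}}(\alpha) \ne 0\), then \(\mathfrak{p}\) differs from its conjugate, and \(\Tr\alpha = \alpha + \alpha^{-1}\) has valuation \(-|v_{\mathfrak{p}}(\alpha)|\) at \(\mathfrak{p}\).
\end{proof}

We apply this to elements \(\alpha = (A + y)/(A - y)\), where \(A, y^{2} \in \QQ\) and \(K = \QQ(y)\). They have norm \(1\), and
\begin{equation}\label{eq:trace}
\Tr\alpha + 2 = \frac{4A^{2}}{A^{2} - y^{2}}.
\end{equation}

\begin{lemma}\label{lem:criterion}
Let \(K\) be a real quadratic field, and let \(\alpha_{1}, \alpha_{2} \in K^{\times}\) generate \(M\)-th powers of fractional ideals. Suppose that \(\alpha_{1}^{i}\alpha_{2}^{k} \in K^{\times M}\) implies \(M \mid 4i\) and \(M \mid 4k\). Then \(\Cl(K)\) has an element of order \(M/\gcd(M, 8)\).
\end{lemma}

\begin{proof}
Write \((\alpha_{s}) = \mathfrak{a}_{s}^{M}\), and let \(d\) be the exponent of \(\Cl(K)\). If \(\varepsilon\) is the fundamental unit, then \(\alpha_{s}^{d} \in \pm\varepsilon^{\nu_{s}}K^{\times M}\) for some integers \(\nu_{1}, \nu_{2}\). Choose coprime integers \(i, k\) with \(i\nu_{1} + k\nu_{2} = 0\). Then \(\alpha_{1}^{2di}\alpha_{2}^{2dk} \in K^{\times M}\). So \(M\) divides \(8di\) and \(8dk\), and hence \(8d\).
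\end{proof}

\subsection{Ramification in dihedral fields}

\begin{lemma}\label{lem:dihedral}
Let \(l\) be an odd prime, and let \(L/\QQ\) be dihedral of degree \(2l\) with quadratic subfield \(K\). Suppose that \(L/K\) is ramified above a prime \(p \ne l\). Then either \(p\) splits in \(K\) and \(p \equiv 1 \pmod{l}\), or \(p\) is inert in \(K\) and \(p \equiv -1 \pmod{l}\).
\end{lemma}

\begin{proof}
An inertia group at \(p\) has a normal \(p\)-subgroup with cyclic quotient, so it is not the whole dihedral group. It is therefore \(\Gal(L/K)\), and it is tame. A Frobenius element acts on it as the \(p\)-th power map. This action is trivial if \(p\) splits in \(K\), and it is inversion if \(p\) is inert.
\end{proof}

\section{Construction of tuples of real quadratic fields}\label{sec:construction}

In this section and the next, \(N = 2^{e}n\), \(J \ne \emptyset\) and \(a\) are as in Theorem~\ref{thm:main}. The denominator of \(a\) is a square \(B^{2}\), and
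\[
a + j = \frac{c_{j}^{2}}{B^{2}}, \qquad c_{j} \in \ZZ_{>0}, \qquad \gcd(c_{j}, B) = 1 \qquad (j \in J).
\]
The \(c_{j}^{2}\) are congruent to one another modulo \(B^{2}\). Put
\[
M = \begin{cases} 8N & \text{if } 4 \nmid B, \\ n & \text{if } 4 \mid B. \end{cases}
\]

\begin{lemma}\label{lem:q}
There are a prime \(q \nmid 2MB\prod_{j}c_{j}\) and an integer \(x_{0}\) such that
\[
q^{2}c_{j}^{2} \equiv 1 \pmod{B^{2}} \quad (j \in J), \qquad x_{0}^{M} \equiv 2 \pmod{q^{2}}.
\]
\end{lemma}

\begin{proof}
Put \(R = 8B^{2}\), and choose \(r\) prime to \(R\) with \(r^{2}c_{j}^{2} \equiv 1 \pmod{B^{2}}\). If \(4 \nmid B\), the \(2\)-part of \(B^{2}\) is at most \(4\), and we take \(r \equiv 1 \pmod{8}\).

Let \(k\) be a subfield of the real field \(\QQ(2^{1/M})\), and put \(d = [\QQ(2^{1/M}) : k]\). The norm of \(2^{1/M}\) to \(k\) is \(\pm 2^{d/M}\), so \(k = \QQ(2^{d/M})\) by degrees. This field is Galois over \(\QQ\) only if \(M/d \le 2\). Hence \(\QQ(2^{1/M}) \cap \QQ(\zeta_{R})\) lies in \(\QQ(\sqrt{2})\), and it is \(\QQ\) if \(M\) is odd. In both cases of the definition of \(M\), the automorphism \(\zeta_{R} \mapsto \zeta_{R}^{r}\) is trivial on this intersection. It therefore extends to an automorphism of \(\QQ(2^{1/M}, \zeta_{RM})\) that fixes \(2^{1/M}\). By Chebotarev's theorem, there are infinitely many primes \(q \equiv r \pmod{R}\) modulo which \(X^{M} - 2\) has a root. If \(q \nmid 2M\), the root lifts modulo \(q^{2}\).
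\end{proof}

Fix \(q\) and \(x_{0}\), and put \(g_{j} = qc_{j} \ge 3\). Define
\[
Z = x^{M}, \qquad D(x) = a + \frac{Z(Z-2)}{q^{2}B^{2}},
\]
so that
\begin{equation}\label{eq:Delta}
\Delta_{j} := q^{2}B^{2}\bigl(D(x) + j\bigr) = Z(Z-2) + g_{j}^{2}.
\end{equation}
As a polynomial in \(Z\), this has two distinct nonzero roots. Hence it is separable as a polynomial in \(x\). Let \(\mathcal{T}\) be the set of integers \(x\) with
\begin{equation}\label{eq:congruences}
x \equiv 1 \pmod{2B^{2}\textstyle\prod_{j}c_{j}(g_{j}^{2} - 1)}, \qquad x \equiv x_{0} \pmod{q^{2}}.
\end{equation}
The two moduli are coprime, so \(\mathcal{T}\) is a residue class.

\begin{lemma}\label{lem:integral}
If \(x \in \mathcal{T}\), then \(D(x) \in \ZZ\).
\end{lemma}

\begin{proof}
Modulo \(B^{2}\) we have \(\Delta_{j} \equiv -1 + q^{2}c_{j}^{2} \equiv 0\). Both \(Z - 2\) and \(g_{j}^{2}\) are divisible by \(q^{2}\), so \(q^{2}\) divides \(\Delta_{j}\) as well.
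\end{proof}

\section{Divisibility of class numbers}\label{sec:divisibility}

Fix \(j \in J\), write \(g = g_{j}\) and \(y = \sqrt{\Delta_{j}}\), and put
\[
\alpha_{\pm} = \frac{Z \pm g + y}{Z \pm g - y}.
\]
By~\eqref{eq:Delta},
\begin{equation}\label{eq:norm}
(Z \pm g + y)(Z \pm g - y) = 2(1 \pm g)Z.
\end{equation}

\begin{lemma}\label{lem:ideal-powers}
Let \(x \in \mathcal{T}\) be such that \(K = \QQ(y)\) is a quadratic field. Then \((\alpha_{+})\) and \((\alpha_{-})\) are \(M\)-th powers of fractional ideals of \(K\).
\end{lemma}

\begin{proof}
By~\eqref{eq:trace} and~\eqref{eq:norm},
\[
\Tr\alpha_{\pm} + 2 = \frac{1}{Z} \cdot \frac{2(Z \pm g)^{2}}{1 \pm g}.
\]
Since \(Z \equiv 1 \pmod{1 \pm g}\), the second factor is an integer. It is prime to \(Z\), because~\eqref{eq:congruences} gives \(\gcd(Z, 2g) = 1\). So the denominator of \(\Tr\alpha_{\pm}\) is \(|x|^{M}\), and Lemma~\ref{lem:trace} applies.
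\end{proof}

\begin{lemma}\label{lem:independent}
If \(\beta = \alpha_{+}^{i}\alpha_{-}^{k}\) is an \(M\)-th power in the function field \(\QQ(x, y)\), then \(M \mid 4i\) and \(M \mid 4k\).
\end{lemma}

\begin{proof}
Put \(F_{0} = \CC(Z, y)\), and let \(\sigma\) be the automorphism \(y \mapsto -y\) of \(F_{0}\) over \(\CC(Z)\). Since \(\CC(x, y) = F_{0}(Z^{1/M})\), Kummer theory gives \(\beta = Z^{s}\gamma^{M}\) with \(s \in \ZZ\) and \(\gamma \in F_{0}\). As \(\beta^{\sigma} = \beta^{-1}\), we get \(\beta^{2} = (\gamma/\gamma^{\sigma})^{M}\).

By~\eqref{eq:norm}, the functions \(\alpha_{+}\) and \(\alpha_{-}\) have orders \(-1\) and \(1\) at the place \((Z, y) = (0, g)\) of \(F_{0}\). Both have order \(-1\) at the infinite place where \(y/Z = 1\). Hence \(M\) divides \(2(k - i)\) and \(2(k + i)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:independent} and Theorem~\ref{thm:hilbert} to each \(j \in J\) and to the finitely many pairs \((i, k)\) modulo \(M\). Together with Lemma~\ref{lem:ideal-powers}, this shows that for almost all \(x \in \mathcal{T}\) every field \(\QQ(\sqrt{D(x)+j})\) satisfies the hypotheses of Lemma~\ref{lem:criterion}. Its class group then has an element of order \(N\) if \(4 \nmid B\), and of order \(n\) in any case. Lemmas~\ref{lem:integral} and~\ref{lem:genus} now give infinitely many such tuples with \(D \in \ZZ\) in which the class numbers are also divisible by \(2^{e}\).
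\end{proof}

\section{Unramified extensions of degree \(3\) and \(5\)}\label{sec:covers}

Let \(l \in \{3, 5\}\) and \(\zeta = \zeta_{l}\). Put \(\theta = 1\) if \(l = 3\) and \(\theta = 5\) if \(l = 5\). Then \(\sqrt{\theta} \in \QQ(\zeta)\), and
\begin{equation}\label{eq:twist}
\text{the automorphism \(\zeta \mapsto \zeta^{k}\) multiplies \(\sqrt{\theta}\) by the sign congruent to \(k^{2}\) modulo \(l\).}
\end{equation}
This is the reason for the restriction on \(l\). For \(\rho \in \QQ^{\times}\) define
\[
\begin{aligned}
U_{\rho}(u) &= 4u^{3} + 3\rho u, & G_{\rho}(u) &= 4u^{2} + \rho && (l = 3), \\
U_{\rho}(u) &= 400u^{5} + 100\rho u^{3} + 5\rho^{2}u, & G_{\rho}(u) &= 400u^{4} + 60\rho u^{2} + \rho^{2} && (l = 5).
\end{aligned}
\]
If \(w^{2} = \theta u^{2} + \rho\), the binomial theorem gives
\begin{equation}\label{eq:chebyshev}
(w \pm \sqrt{\theta}\,u)^{l} = wG_{\rho}(u) \pm \sqrt{\theta}\,U_{\rho}(u).
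\end{equation}
Multiplying these two equations, we obtain
\begin{equation}\label{eq:f}
f_{\rho}(u) := \theta U_{\rho}(u)^{2} + \rho^{l} = (\theta u^{2} + \rho)\,G_{\rho}(u)^{2}.
\end{equation}
The polynomial \(f_{\rho}\) is even of degree \(2l\). Since \(U_{\rho}' = lG_{\rho}\), its only critical values are \(0\) and \(\rho^{l}\).

\begin{proposition}\label{prop:cover}
Let \(\rho, r \in \QQ^{\times}\) be distinct, and let \(F = \QQ(u, y)\) with \(y^{2} = f_{\rho}(u) - r^{l}\). There is a cyclic extension \(L/F\) of degree \(l\) with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(L/\QQ(u)\) is dihedral of degree \(2l\).
\item \(L/F\) is unramified at every place of the function field \(F/\QQ\).
\item The places of \(F\) above \(u = 0\) split completely in \(L\).
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: auxiliary fields.} Put \(F_{0} = \QQ(u^{2})\), \(w = \sqrt{\theta u^{2} + \rho}\) and \(E = F(\zeta, w)\). As polynomials in \(u^{2}\), the elements \(u^{2}\), \(w^{2}\), \(y^{2}\) are nonconstant, separable and pairwise coprime. Hence
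\[
\Delta = \Gal(E/F_{0}) \cong (\ZZ/l\ZZ)^{\times} \times \{\pm 1\}^{3},
\]
where \((k, \epsilon_{u}, \epsilon_{w}, \epsilon_{y})\) sends \(\zeta, u, w, y\) to \(\zeta^{k}, \epsilon_{u}u, \epsilon_{w}w, \epsilon_{y}y\).

Put \(P = wG_{\rho}(u)\) and \(Q = \sqrt{\theta}\,U_{\rho}(u)\), so that \(P^{2} - Q^{2} = \rho^{l}\) and \(P^{2} - y^{2} = r^{l}\). Put \(t = w + \sqrt{\theta}\,u\) and \(t' = w - \sqrt{\theta}\,u = \rho/t\). Let \(z\) be an \(l\)-th root of \(P + y\), and put \(z' = r/z\). By~\eqref{eq:chebyshev},
\begin{equation}\label{eq:tz}
t^{l} = P + Q, \qquad t'^{\,l} = P - Q, \qquad z^{l} = P + y, \qquad z'^{\,l} = P - y.
\end{equation}
The field \(E_{1} = E(z) = \QQ(\zeta)(t, z)\) is Galois over \(F_{0}\), because the conjugates \(\pm P \pm y\) of \(P + y\) are \(l\)-th powers in it.

The fields \(\QQ(\zeta)(t)\) and \(\QQ(\zeta)(z)\) are regular dihedral extensions of \(\QQ(\zeta)(P)\). Their finite branch points satisfy \(P^{2} = \rho^{l}\) and \(P^{2} = r^{l}\) respectively. Their intersection is therefore unramified over the affine \(P\)-line, so it is trivial, and the two fields are linearly disjoint. Thus \(E_{1}\) has commuting \(\QQ(\zeta)\)-automorphisms
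\[
\tau \colon (t, z) \mapsto (t, \zeta z), \qquad \tau' \colon (t, z) \mapsto (\zeta t, z).
\]
In particular \(\Gal(E_{1}/E) = \langle\tau\rangle\) has order \(l\).

\emph{Step 2: a Kummer generator.} Put
\[
[z, t] = \prod_{i=0}^{l-1}(t - \zeta^{i}z)^{i}, \qquad
\Gamma = \frac{[z, t]\,[z', t']}{[z, t']\,[z', t]} \in E_{1}^{\times}.
\]
Shifting the index \(i\) gives
\[
[\zeta z, t] = [z, t]\,\frac{(t - z)^{l}}{t^{l} - z^{l}}, \qquad [z, \zeta t] = [\zeta^{-1}z, t].
\]
By~\eqref{eq:tz}, we have \(t'^{\,l} - z'^{\,l} = -(t^{l} - z^{l})\) and \(t'^{\,l} - z^{l} = -(t^{l} - z'^{\,l})\). These factors therefore cancel, and we find \(\tau(\Gamma) = \gamma_{1}^{l}\Gamma\) and \(\tau'(\Gamma) = \gamma_{2}^{l}\Gamma\), where
\[
\gamma_{1} = \frac{(t - z)(t - \zeta^{-1}z')}{(t' - z)(t' - \zeta^{-1}z')}, \qquad
\gamma_{2} = \frac{(t' - z')(t - \zeta^{-1}z')}{(t' - z)(t - \zeta^{-1}z)}.
\]
If \(\Gamma\) had an \(l\)-th root in \(E_{1}\), then applying \(\tau\tau' = \tau'\tau\) to this root would give \(\gamma_{1}\tau(\gamma_{2}) = \gamma_{2}\tau'(\gamma_{1})\). However,
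\[
\gamma_{1}\tau(\gamma_{2}) = \frac{(t - \zeta^{-1}z')(t - \zeta^{-2}z')}{(t' - z)(t' - \zeta z)}, \qquad
\gamma_{2}\tau'(\gamma_{1}) = \zeta^{4}\,\gamma_{1}\tau(\gamma_{2}).
\]
So \(E_{2} = E_{1}(\Gamma^{1/l})\) has degree \(l\) over \(E_{1}\).

\emph{Step 3: descent.} Let \(\sigma \in \Gal(E_{1}/F_{0})\) have image \((k, \epsilon_{u}, \epsilon_{w}, \epsilon_{y})\) in \(\Delta\). By~\eqref{eq:twist}, it sends \((t, t')\) to \(\epsilon_{w}(t, t')\) or to \(\epsilon_{w}(t', t)\), according as \(k^{2}\epsilon_{u}\epsilon_{w} \equiv 1\) or \(-1 \pmod{l}\). For some \(i\), it sends \((z, z')\) to \(\epsilon_{w}(\zeta^{i}z, \zeta^{-i}z')\) or to \(\epsilon_{w}(\zeta^{-i}z', \zeta^{i}z)\), according as \(\epsilon_{w}\epsilon_{y} = 1\) or \(-1\).

The common sign \(\epsilon_{w}\) does not affect \(\Gamma\), and each of the two interchanges inverts \(\Gamma\). Modulo \(l\)-th powers, the factors \(\zeta^{\pm i}\) have no effect by Step~2, and replacing \(\zeta\) by \(\zeta^{k}\) in the definition of \([z, t]\) raises it to the power \(k^{-1}\). Since \(k^{-1} \cdot k^{2}\epsilon_{u}\epsilon_{w} \cdot \epsilon_{w}\epsilon_{y} = k\epsilon_{u}\epsilon_{y}\), we conclude that
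\[
\sigma(\Gamma) \in \Gamma^{k\epsilon_{u}\epsilon_{y}}\,E_{1}^{\times l}.
\]
Hence \(E_{2}/F_{0}\) is Galois.

The group \(H = \Gal(E_{2}/E)\) has order \(l^{2}\), so it is abelian. Since \(l \nmid |\Delta|\), we have \(\Gal(E_{2}/F_{0}) = H \rtimes \Delta\). By the equivariance of the Kummer pairing, \(\Delta\) acts on \(H_{0} = \Gal(E_{2}/E_{1})\) through the character \(\epsilon_{u}\epsilon_{y}\). Likewise it acts on \(H/H_{0}\) through \(k\epsilon_{w}\epsilon_{y}\), because \(\sigma(P + y) \in (P + y)^{\epsilon_{w}\epsilon_{y}}E^{\times l}\). These two characters are different, so \(H = H_{0} \times H_{1}\) with \(H_{1}\) stable under \(\Delta\).

The subgroup \(\Gal(E/F)\) of \(\Delta\) acts trivially on \(H_{0}\). Therefore \(H_{1} \rtimes \Gal(E/F)\) is a normal subgroup, and we let \(L\) be its fixed field. Then \(\Gal(L/F) \cong H_{0}\), and each of the involutions \(y \mapsto -y\) and \(u \mapsto -u\) of \(F\) acts on this group by inversion. So \(L\) is dihedral over \(\QQ(u)\) and over \(\QQ(u^{2}, y)\). This proves (i).

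\emph{Step 4: ramification.} Let \(\mathcal{O}\) be the integral closure of \(\QQ[u]\) in \(E_{1}\). The elements \(t, t', z, z'\) are units of \(\mathcal{O}\). By~\eqref{eq:tz}, every linear factor occurring in \(\Gamma\) divides \((Q - y)(Q + y) = r^{l} - \rho^{l} \in \QQ^{\times}\). So \(\Gamma\) is also a unit. It follows that \(E_{2}/E\) is unramified at the finite places, and since \(l \nmid [E:F]\), so is \(L/F\). The infinite places of \(F\) have residue field \(\QQ(\sqrt{\theta})\). This field does not contain \(\zeta\), so they cannot ramify in a cyclic extension of degree \(l\). This proves (ii).

The places above \(u = 0\) are ramified in \(F/\QQ(u^{2}, y)\), because \(y^{2} = \rho^{l} - r^{l} \ne 0\) there. By (ii), their inertia groups in the dihedral group \(\Gal(L/\QQ(u^{2}, y))\) have order \(2\). Such a subgroup is its own normalizer, so the decomposition groups also have order \(2\). This proves (iii).
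\end{proof}

\begin{proposition}\label{prop:specialize}
Let \(\rho, r \in \QQ^{\times}\) be distinct, and let \(\varphi \in \QQ[x]\) be nonconstant with \(\varphi(0) = 0\). There is an integer \(R \ge 1\) with the following property. For almost all integers \(x\), the field
\[
K = \QQ\Bigl(\sqrt{f_{\rho}(\varphi(x)) - r^{l}}\Bigr)
\]
is quadratic and has a cyclic extension of degree \(l\) that is dihedral over \(\QQ\) and unramified above every prime \(p\) with \(v_{p}(x) \ge v_{p}(R)\). In particular, \(l\) divides the class number of \(K\) for almost all \(x \equiv 0 \pmod{R}\).
\end{proposition}

\begin{proof}
Let \(L\) be as in Proposition~\ref{prop:cover}, and put \(u = \varphi(x)\). At \(u = \infty\) the extension \(L/\QQ(u)\) is unramified, while \(\QQ(x)/\QQ(u)\) is totally ramified. Hence \(L(x)/\QQ(x)\) is dihedral of degree \(2l\). By Theorem~\ref{thm:hilbert}, for almost all \(x\) it specializes to a dihedral field \(L_{x}\) of degree \(2l\) with quadratic subfield \(K\).

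Let \(C\) be the smooth affine curve \(y^{2} = f_{\rho}(u) - r^{l}\), and let \(W \to C\) be its normalization in \(L\). This cover is finite \'etale. It extends to a finite \'etale cover over \(\ZZ[1/S]\) for some integer \(S\), which we take divisible by the denominators of \(\rho\), \(r\) and the coefficients of \(\varphi\). The field \(L_{x}\) is the fibre above the point \((\varphi(x), y) \in C(K)\), and this point is integral outside \(S\). So \(L_{x}/K\) is unramified outside \(S\).

Let \(p \mid S\), and put \(y_{0} = \sqrt{\rho^{l} - r^{l}}\). If \(v_{p}(x)\) is large, then \(y^{2}/y_{0}^{2}\) is the square of an element of \(\QQ_{p}\) close to \(1\). Each completion of \(K\) above \(p\) is then \(\QQ_{p}(y_{0})\), and \((\varphi(x), y)\) is close to one of the points \((0, \pm y_{0})\). These points lift to \(W(\QQ_{p}(y_{0}))\) by Proposition~\ref{prop:cover}~(iii). By the implicit function theorem, so do all nearby points. Thus the primes above \(p\) split completely in \(L_{x}/K\), and we may take for \(R\) a large power of \(S\). The last assertion follows from class field theory, since \(l\) is odd.
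\end{proof}

\section{Proof of Theorem~\ref{thm:powers}}\label{sec:powers}

Write \(j = c + \lambda r_{j}^{l}\) for \(j \in J\). Choose \(\kappa \in \QQ^{\times}\) such that \(j_{*} = c + \lambda\kappa^{l}\) is an integer outside \(J\). For this it suffices to add to one of the \(r_{j}\) a large and sufficiently divisible integer. Put
\[
\rho = -\lambda\kappa, \qquad s = \frac{\rho}{2^{l} - 1}, \qquad
\varphi(x) = \frac{U_{2s}(x)}{s^{(l-1)/2}}, \qquad
D(x) = \lambda^{1-l}f_{\rho}(\varphi(x)) - c.
\]
By~\eqref{eq:f},
\[
D(x) = \theta\lambda^{1-l}\,U_{\rho}(\varphi(x))^{2} - j_{*}.
\]
So \(D\) has positive leading coefficient. Since \(D(0) = -j_{*}\), it takes integer values at all sufficiently divisible integers \(x\). For \(j \in J\), the polynomial \(D + j\) differs from a nonconstant square by a nonzero constant, so it is not a square in \(\CC[x]\).

The number \(\lambda^{1-l}\) is a rational square, and
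\[
D(x) + j = \lambda^{1-l}\bigl(f_{\rho}(\varphi(x)) - (-\lambda r_{j})^{l}\bigr).
\]
If \(r_{j} \ne 0\), then Proposition~\ref{prop:specialize} applies to \(\QQ(\sqrt{D(x)+j})\) with the data \((\rho, -\lambda r_{j}, \varphi)\). If \(r_{j} = 0\), then by~\eqref{eq:f} the polynomial \(D + j\) is a square in \(\QQ[x]\) times
\[
\theta\varphi(x)^{2} + \rho = s^{1-l}\bigl(f_{2s}(x) - s^{l}\bigr),
\]
and the proposition applies with the data \((2s, s, x)\).

Hence there is an \(R\) such that \(D(x) \in \ZZ\) for all \(x \equiv 0 \pmod{R}\), and such that for almost all of these \(x\) every field \(\QQ(\sqrt{D(x)+j})\) has class number divisible by \(l\). Lemma~\ref{lem:genus} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}

Let \(l = 3\). It suffices to treat the shifts \(J = \{-1, 0, 1, 2\}\). The first three are cubes, and they are handled as in Section~\ref{sec:powers}. For the fourth we take
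\[
\rho = \frac{11935}{52^{2}}.
\]
For this value, the elliptic curve obtained from \(y^{2} = f_{\rho}(u) + 2\) by taking \(u^{2}\) as the variable has a rational point of order \(3\). Explicitly,
\begin{equation}\label{eq:flex}
4\bigl(f_{\rho}(u) + 2\bigr) = Y^{3} + V^{2}, \qquad
Y = 4u^{2} + \frac{16667}{52^{2}}, \qquad V = \frac{588Y - 1367}{208}.
\end{equation}
To check this, put \(b = 7203/52^{2} = \rho - 7/4\). Then \(4f_{\rho}(u) = (Y + b + 2\rho)(Y + b - \rho)^{2}\), and
\[
3b = \Bigl(\frac{588}{208}\Bigr)^{2}, \qquad
3(b^{2} - \rho^{2}) = -\frac{2 \cdot 588 \cdot 1367}{208^{2}}, \qquad
(b + 2\rho)(b - \rho)^{2} + 8 = \Bigl(\frac{1367}{208}\Bigr)^{2}.
\]
Since \(\rho\) is not integral at \(2\) and \(13\), these two primes need separate treatment. Put
\[
s = \frac{26^{3}\rho}{1 - 26^{3}}, \qquad \psi(X) = \frac{U_{s/26}(X)}{s}.
\]
Then \((s/26)^{3} - s^{3} = \rho s^{2}\), and so
\begin{equation}\label{eq:middle}
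\psi(X)^{2} + \rho = s^{-2}\bigl(f_{s/26}(X) - s^{3}\bigr).
\end{equation}

\begin{lemma}\label{lem:local}
For \(p \in \{2, 13\}\) there is an \(X_{p} \in \QQ_{p}\) with \(f_{\rho}(\psi(X_{p})) = 58\).
\end{lemma}

\begin{proof}
We have \(v_{p}(58/\rho^{3}) \ge 6\). By Hensel's lemma there is a \(\xi \in p^{6}\ZZ_{p}\) with \(\xi(4\xi - 3)^{2} = 58/\rho^{3}\). Since \(-11935 \equiv 1 \pmod{8}\) and \(-11935 \equiv 5^{2} \pmod{13}\), there is a \(u_{p} \in \QQ_{p}\) with \(u_{p}^{2} = -\rho(1 - \xi)\). By~\eqref{eq:f}, \(f_{\rho}(u_{p}) = \rho^{3}\xi(4\xi - 3)^{2} = 58\). Moreover,
\[
\psi(26u_{p}\eta) = u_{p}\bigl(3\eta - 4(1 - \xi)(1 - 26^{3})\eta^{3}\bigr).
\]
Modulo \(p\), the polynomial \(3\eta - 4\eta^{3} - 1\) has the simple root \(\eta = -1\). By Hensel's lemma again, \(\psi(26u_{p}\eta) = u_{p}\) for some \(\eta \in \ZZ_{p}\).
\end{proof}

Let \(\Lambda\) be a power of \(26\) such that \(\Lambda X_{p} \in \ZZ_{p}\) for \(p = 2, 13\), and put
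\[
\varphi(x) = \psi(x/\Lambda), \qquad D(x) = f_{\rho}(\varphi(x)), \qquad K_{j} = \QQ\bigl(\sqrt{D(x)+j}\bigr).
\]
Proposition~\ref{prop:specialize} applies to \(K_{\pm 1}\) with the data \((\rho, \mp 1, \varphi)\). By~\eqref{eq:f} and~\eqref{eq:middle}, it applies to \(K_{0}\) with the data \((s/26, s, x/\Lambda)\). Let \(R\) be the product of the three integers that it provides.

By Lemma~\ref{lem:local} and the Chinese remainder theorem, there is a residue class \(\mathcal{T}\) on which the following conditions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every prime \(p \nmid 26\), we have \(v_{p}(x) \ge v_{p}(R)\) and \(\varphi(x) \in 1367(\rho^{3} + 2)\ZZ_{p}\).
\item \(D(x) \in 58 + 16\ZZ_{2}\) and \(D(x) \in 58 + 13\ZZ_{13}\).
\end{enumerate}
Indeed, since \(\varphi(0) = 0\), condition (a) holds as soon as \(x\) is divisible by a suitable integer prime to \(26\). Condition (b) holds when \(x\) is close to \(\Lambda X_{p}\) for \(p = 2, 13\).

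For \(x \in \mathcal{T}\), the value \(D(x)\) is an integer. The numbers \(D(x) + j\), \(j = -1, 0, 1, 2\), are congruent to \(9, 10, 11, 12\) modulo \(16\), and to the non-residues \(5, 6, 7, 8\) modulo \(13\). So \(13\) is inert in all four fields, while \(2\) splits in \(K_{-1}\) and ramifies in the other three.

\begin{lemma}\label{lem:first-three}
For almost all \(x \in \mathcal{T}\), the class numbers of \(K_{-1}\), \(K_{0}\) and \(K_{1}\) are divisible by \(3\).
\end{lemma}

\begin{proof}
By (a), the cubic extensions given by Proposition~\ref{prop:specialize} are unramified outside \(2\) and \(13\). By Lemma~\ref{lem:dihedral}, ramification above \(2\) would require \(2\) to be inert, and ramification above \(13\) would require \(13\) to split.
\end{proof}

\begin{lemma}\label{lem:fourth}
For almost all \(x \in \mathcal{T}\), the class number of \(K_{2}\) is divisible by \(3\).
\end{lemma}

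\begin{proof}
Put \(u = \varphi(x)\), \(U = U_{\rho}(u)\) and \(y^{2} = 4(f_{\rho}(u) + 2)\), and let
\[
\alpha_{1} = \frac{V + y}{V - y}, \qquad \alpha_{2} = \frac{2U + y}{2U - y}.
\]
By~\eqref{eq:trace}, \eqref{eq:f} and~\eqref{eq:flex},
\[
\Tr\alpha_{1} + 2 = -\frac{4V^{2}}{Y^{3}}, \qquad \Tr\alpha_{2} + 2 = -\frac{4U^{2}}{\rho^{3} + 2}.
\]
Let \(x \in \mathcal{T}\), and let \(p\) be a prime that splits in \(K_{2}\), so that \(p \nmid 26\). By (a), the numbers \(Y\), \(V\) and \(\Tr\alpha_{2}\) are \(p\)-integral. If \(p\) divided both \(Y\) and \(V\), it would divide \(1367\). It would then divide \(u\) by (a), and hence \(16667\). But \(\gcd(1367, 16667) = 1\). So the exponent of \(p\) in the denominator of \(\Tr\alpha_{1}\) is \(3v_{p}(Y)\). By Lemma~\ref{lem:trace}, the ideals \((\alpha_{1})\) and \((\alpha_{2})\) are cubes.

We claim that \(\alpha_{1}\) and \(\alpha_{2}\) are independent modulo cubes in the function field \(\CC(u, y)\). The involution \(u \mapsto -u\) fixes \(\alpha_{1}\) and inverts \(\alpha_{2}\), so it is enough to show that neither is a cube. Modulo cubes they equal \((V + y)^{2}\) and \((2U + y)^{2}\). The sextic \(f_{\rho} + 2\) is separable, so a cube root of \(V + y\) or of \(2U + y\) would lie in \(\CC[u] + \CC[u]y\). It would have at most simple poles at the two infinite places, and so it would lie in \(\CC[u]\). This is absurd, and the claim follows.

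At the infinite places, \(\alpha_{1}\) has order \(0\) and \(\alpha_{2}\) has order \(\pm 6\). Their cube roots therefore generate an extension of \(\CC(u, y)\) that is unramified at these places, whereas \(\CC(x, y)/\CC(u, y)\) is totally ramified there. Hence \(\alpha_{1}\) and \(\alpha_{2}\) remain independent modulo cubes in \(\CC(x, y)\). By Theorem~\ref{thm:hilbert}, their values are independent modulo cubes in \(K_{2}\) for almost all \(x\). Now apply Lemma~\ref{lem:criterion} with \(M = 3\).
\end{proof}

Finally, \(D(x) + j = U_{\rho}(\varphi(x))^{2} + \rho^{3} + j\) has positive leading coefficient. It is not a square in \(\CC[x]\), because \(\rho^{3} + j \ne 0\). Theorem~\ref{thm:four} now follows from Lemmas~\ref{lem:first-three}, \ref{lem:fourth} and~\ref{lem:genus}. \qed

\end{document}
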